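\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin={2.8cm,3.5cm}]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Mgs}{M_{\mathrm{gs}}}
\let\le=\leqslant
\let\ge=\geqslant
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal mass blow-up without compactness]
{Minimal mass blow-up for the $L^2$ critical NLS with inverse-square
potential: a proof without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Csobo and Genoud on the equation
\[
i\partial_t u+\Delta u+\frac{c}{|x|^2}u+|u|^{\frac4N}u=0,
\qquad N\ge3,\quad 0<c<\frac{(N-2)^2}{4},
\]
which identifies the $H^1$ solutions of minimal mass that blow up in finite time as
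pseudo-conformal transforms of ground state standing waves. Earlier proofs rest on the
compactness of optimizing sequences for the sharp Gagliardo--Nirenberg inequality.
We replace this step by one elementary estimate, obtained by averaging that inequality
over the translates of a cut-off function. The argument extracts no subsequence, and it
uses neither the existence of an optimizer nor the second-order virial identity.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with finite time blow-up for the focusing $L^2$ critical nonlinear
Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_t u+\Delta u+\frac{c}{|x|^2}u+|u|^{\frac4N}u=0,\qquad x\in\rn .
\end{equation}
Throughout, $N\ge3$ and $0<c<c_*$, where $c_*=(N-2)^2/4$ comes from Hardy's inequality
\begin{equation}\label{hardy}
c_*\int\frac{|f|^2}{|x|^2}\,dx\le\int|\nabla f|^2\,dx,\qquad f\in H^1=H^1(\rn).
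\end{equation}
We put $q=2+\frac4N$ and write the energy as
\[
E(f)=\tfrac12\big(H(f)-P(f)\big),\qquad
H(f)=\int|\nabla f|^2\,dx-c\int\frac{|f|^2}{|x|^2}\,dx,\qquad
P(f)=\frac2q\int|f|^q\,dx .
\]
By \eqref{hardy}, $H(f)$ is comparable to $\|\nabla f\|_{L^2}^2$. The \emph{$L^2$ scaling}
$f\mapsto\lambda^{N/2}f(\lambda\,\cdot)$ multiplies $H$, $P$ and $E$ by $\lambda^2$ and does not
change the \emph{mass} $\|f\|_{L^2}$.

A \emph{solution} on an interval $I$ is a function $u\in C(I,H^1)$ that satisfies \eqref{nls}
in the sense of distributions. The Hardy and Sobolev inequalities then give
$u\in C^1(I,H^{-1})$. The only fact about the flow that we quote is the local theory of
Okazawa, Suzuki and Yokota, in which uniqueness comes from the Strichartz estimates
of \cite{burq}.

\begin{theorem}[Theorem~5.1 of \cite{osy}]\label{local.thm}
Each $u_0\in H^1$ is the initial value of a unique maximal solution $u\in C([0,T),H^1)$ of
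\eqref{nls}. Its mass and energy do not depend on time, and either $T=+\infty$ or
$H(u(t))\to+\infty$ as $t\uparrow T$.
\end{theorem}

The threshold for blow-up is set by the Weinstein functional \cite{weinstein}, which we
normalize as follows:
\begin{equation}\label{J}
J(f)=\frac{H(f)\,\|f\|_{L^2}^{4/N}}{P(f)},\qquad
\Mgs^{4/N}=\inf_{f\in H^1\setminus\{0\}}J(f).
\end{equation}
As in \cite{cg}, a \emph{ground state} is a minimizer $Q$ of $J$ which is radial, positive on
$\rn\setminus\{0\}$, and solves
\begin{equation}\label{stat}
\Delta Q+\frac{c}{|x|^2}Q-Q+Q^{1+\frac4N}=0 .
\end{equation}
Let $\mathcal G$ be the set of these functions. Each of them has mass $\Mgs$ by
Lemma~\ref{euler.lem} below, so $\Mgs$ is the \emph{minimal mass} of \cite{cg}. The
pseudo-conformal transformation, together with scaling and phase rotation, turns the standing
wave $e^{it}Q$ into
\begin{equation}\label{S}
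S_{Q,T,\lambda_0,\gamma_0}(t,x)
=e^{i\gamma_0}e^{i\frac{\lambda_0^2}{T-t}}e^{-i\frac{|x|^2}{4(T-t)}}
\Big(\frac{\lambda_0}{T-t}\Big)^{N/2}Q\Big(\frac{\lambda_0x}{T-t}\Big).
\end{equation}
Our purpose is to give a simpler proof of the following result of Csobo and Genoud
\cite[Theorem~3]{cg}. It assumes neither radial symmetry nor finite variance.

\begin{theorem}\label{main.thm}
Let $0<T<+\infty$, and let $u\in C([0,T),H^1)$ be a solution of \eqref{nls} such that
\[
\|u(0)\|_{L^2}=\Mgs\qquad\text{and}\qquad\lim_{t\uparrow T}H(u(t))=+\infty .
\]
Then $u=S_{Q,T,\lambda_0,\gamma_0}$ on $[0,T)$ for some $Q\in\mathcal G$, $\lambda_0>0$ and
$\gamma_0\in\R$.
\end{theorem}

The model for this statement is Merle's theorem \cite{merle} for $c=0$, whose proof was
shortened by Hmidi and Keraani \cite{hk} with the help of an inequality of Banica \cite{banica}.
When $c>0$, the hard step in their scheme is to show that all the mass gathers at the origin as
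$t\uparrow T$. In \cite{cg} this is deduced from the strong convergence of a rescaled sequence
$u(t_n)$, which requires the concentration-compactness lemma and a long argument to bound the
translations. Bensouilah and Dinh \cite{bd} gave a simpler proof of this convergence, based on a
profile decomposition adapted to the potential \cite{bensouilah}. Mukherjee, Nam and Nguyen
\cite{mnn} obtained the compactness by geometric localization. They also proved that the ground
state is unique, which we shall not need.

We do not prove any such convergence. Instead we show that the energy controls $H$ even at the
mass $\Mgs$, provided that a fixed part of the mass lies outside a fixed ball around the origin
(Proposition~\ref{coercive.prop}). To see this, cut the function into pieces of small support.
A piece near the origin has mass less than $\Mgs$. A piece away from the origin sees a bounded
potential, so the relevant threshold is that of the free equation, which is larger than $\Mgs$.
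Each piece is therefore subcritical, and integrating over its position recovers the whole
function with an arbitrarily small loss in the constant. The end of the proof is shortened as
well. Conservation of energy for the pseudo-conformal transform of $u$ takes the place of the
second-order virial identity, which then does not have to be justified for a singular potential.

Proposition~\ref{coercive.prop}, used as a substitute for compactness, is the contribution of
this note. The tools are classical. Averaging over translated cut-offs is a continuous form of
the IMS localization formula \cite[Section~3.1]{cfks}. Summing local Gagliardo--Nirenberg
inequalities (with non-sharp constants) and comparing with the problem at infinity are both ideas
from Lions's work \cite{lions}. The strict inequality between the two thresholds is known, see
\emph{e.g.}~\cite[Section~1.1]{liu}; we prove it without using an optimizer. The link between the
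virial identity and the energy of the transformed solution is also well known, see
\cite[Chapters~6 and~7]{cazenave}. Finally, Proposition~\ref{charact.prop} and Step~2 of the proof
of Theorem~\ref{main.thm} follow \cite{banica,hk,cg}, and are written out in full.

\subsection{The range of the coupling constant}
We use $c>0$ to separate the two thresholds and to show that minimizers are radial. We use
$c<c_*$ to work in $H^1$ and to see that $\Mgs>0$. The endpoint $c=c_*$, which was left open in
\cite{cg} and settled in \cite{mnn}, is not considered here.

\section{Ground states and the two mass thresholds}

Let $B_r$ be the open ball of radius $r$ centred at the origin. For $f\in H^1$, let $f^*$ be the
symmetric decreasing rearrangement of $|f|$. We recall from
\cite[Section~3.3, Theorems~3.4 and~6.17, Lemma~7.17]{ll} that $f^*\in H^1$ has the same Lebesgue
norms as $f$, that
\begin{equation}\label{rearr}
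\|\nabla f^*\|_{L^2}\le\big\|\nabla|f|\big\|_{L^2}\le\|\nabla f\|_{L^2},\qquad
\int\frac{|f|^2}{|x|^2}\,dx\le\int\frac{(f^*)^2}{|x|^2}\,dx,
\end{equation}
and that the last inequality is strict unless $|f|=f^*$ almost everywhere.

Define $J_0$ and $M_0$ as in \eqref{J}, with $\|\nabla f\|_{L^2}^2$ in place of $H(f)$. Thus $M_0$
is the threshold of the equation without potential.

\begin{lemma}\label{gap.lem}
We have $0<\Mgs<M_0$.
\end{lemma}

\begin{proof}
Let $f\in H^1\setminus\{0\}$ and $g=f^*$. Since $g$ is radially nonincreasing,
$|B_1||x|^Ng(x)^2\le\|g\|_{L^2}^2$. Raising this to the power $2/N$, multiplying by $g^2/|x|^2$
and integrating, we get
\[
K:=\frac{\|g\|_{L^2}^{4/N}}{P(g)}\int\frac{g^2}{|x|^2}\,dx\ \ge\ \delta:=\frac q2\,|B_1|^{2/N}.
\]
By \eqref{rearr} and \eqref{hardy},
\[
J(f)\ge J(g)\ge(c_*-c)K\ge(c_*-c)\delta,\qquad
J_0(f)\ge J_0(g)=J(g)+cK\ge\Mgs^{4/N}+c\delta .
\]
It remains to take the infimum over $f$.
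\end{proof}

The definitions of $\Mgs$ and $M_0$ can now be read as two Gagliardo--Nirenberg inequalities on
$H^1$:
\begin{equation}\label{GN}
P(f)\le\Big(\frac{\|f\|_{L^2}}{\Mgs}\Big)^{\frac4N}H(f),\qquad
P(f)\le\Big(\frac{\|f\|_{L^2}}{M_0}\Big)^{\frac4N}\|\nabla f\|_{L^2}^2 .
\end{equation}
The first one implies
\begin{equation}\label{posE}
E(f)\ge0\qquad\text{whenever}\quad\|f\|_{L^2}\le\Mgs .
\end{equation}

\begin{lemma}\label{euler.lem}
Every minimizer $f\ge0$ of $J$ satisfies, in $H^{-1}$,
\begin{equation}\label{euler}
\Delta f+\frac{c}{|x|^2}f-\lambda^2f+\frac{H(f)}{P(f)}f^{1+\frac4N}=0,
\qquad\text{where}\quad\lambda=\Big(\frac{2H(f)}{N\|f\|_{L^2}^2}\Big)^{1/2}>0 .
\end{equation}
Every $Q\in\mathcal G$ has mass $\Mgs$.
\end{lemma}

\begin{proof}
Equation \eqref{euler} says that the derivative of $\log J$ vanishes at $f$. If $Q\in\mathcal G$,
subtracting \eqref{stat} from \eqref{euler} shows that $(H(Q)/P(Q)-1)\,Q^{4/N}$ is constant.
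A positive function in $L^2$ is not constant, so $H(Q)=P(Q)$. Hence
$\Mgs^{4/N}=J(Q)=\|Q\|_{L^2}^{4/N}$.
\end{proof}

\section{The pseudo-conformal transformation}

We use this symmetry in the direction that sends the blow-up time to infinity.

\begin{lemma}\label{pc.lem}
Let $u$ be a solution of \eqref{nls} on $[0,T)$, with $T<+\infty$ and $xu\in C([0,T),L^2)$.
Define $v=v(s,y)$ for $s\ge1/T$ by
\begin{equation}\label{pc}
u(t,x)=\tau^{-N/2}e^{-i\frac{|x|^2}{4\tau}}\,v\Big(\frac1\tau,\frac x\tau\Big),\qquad\tau=T-t .
\end{equation}
Then $v$ is a solution of \eqref{nls} on $[1/T,+\infty)$, and
\begin{equation}\label{pcE}
\|v(1/\tau)\|_{L^2}=\|u(t)\|_{L^2},\qquad
E(v(1/\tau))=\tau^2E\big(e^{i\frac{|x|^2}{4\tau}}u(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $v(1/\tau)$ is the $L^2$ scaling of $e^{i|x|^2/(4\tau)}u(t)\in H^1$ with parameter
$\tau$. This gives \eqref{pcE} and
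\[
\nabla v(1/\tau,y)=\tau^{N/2}e^{i\tau|y|^2/4}\big(\tau\nabla u+\tfrac i2xu\big)(t,\tau y).
\]
The dilations and the multipliers $e^{i\tau|y|^2/4}$ are strongly continuous in $\tau$ on $L^2$,
so $v\in C([1/T,+\infty),H^1)$.

The change of variables in \eqref{pc} is a smooth diffeomorphism and the prefactor is smooth.
The chain and product rules therefore apply to distributions, and give
\[
(i\partial_t+\Delta_x)u
=\tau^{-N/2-2}e^{-i\frac{|x|^2}{4\tau}}\,
\big[(i\partial_s+\Delta_y)v\big]\Big(\frac1\tau,\frac x\tau\Big).
\]
The locally integrable functions $(c|x|^{-2}+|u|^{4/N})u$ and $(c|y|^{-2}+|v|^{4/N})v$ are
related pointwise by the same nonvanishing factor. Hence $v$ solves \eqref{nls}.
\end{proof}

\section{Classification at the minimal mass}

\subsection{Functions of minimal mass and zero energy}

\begin{proposition}\label{charact.prop}
If $w\in H^1$ has mass $\Mgs$ and $E(w)=0$, then $w=e^{i\gamma}\lambda^{N/2}Q(\lambda\,\cdot)$
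for some $Q\in\mathcal G$, $\lambda>0$ and $\gamma\in\R$.
\end{proposition}

\begin{proof}
By \eqref{posE} and \eqref{rearr}, $0\le E(w^*)\le E(w)=0$. Thus all the inequalities in
\eqref{rearr} are equalities for $w$. It follows that $f:=|w|=w^*$ is radial, that
$\|\nabla f\|_{L^2}=\|\nabla w\|_{L^2}$, and that $H(f)=P(f)$. In particular
$J(f)=\Mgs^{4/N}$, so $f$ is a minimizer. In the variable $r=|x|>0$, \eqref{euler} becomes
\[
(r^{N-1}f')'=r^{N-1}\big(\lambda^2-cr^{-2}-f^{4/N}\big)f .
\]
A radial $H^1$ function is continuous for $r>0$, so this is a linear equation for $f$ with
continuous coefficients, and $f\in C^2(0,\infty)$. As $f\ge0$, a zero of $f$ would also be a zero
of $f'$, and would force $f\equiv0$. Hence $f>0$. By \eqref{euler} and the scale invariance of $J$,
the function $Q=\lambda^{-N/2}f(\cdot/\lambda)$ belongs to $\mathcal G$.

Finally, $z=w/f\in H^1_{\mathrm{loc}}(\rn\setminus\{0\})$ has modulus one. Therefore
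$\re(\bar z\nabla z)=0$ and $|\nabla w|^2=|\nabla f|^2+f^2|\nabla z|^2$. Since
$\|\nabla w\|_{L^2}=\|\nabla f\|_{L^2}$, we get $\nabla z=0$ on the connected set
$\rn\setminus\{0\}$, so $z$ is a constant $e^{i\gamma}$.
\end{proof}

\subsection{Coercivity}

The next estimate is the one that replaces compactness.

\begin{proposition}\label{coercive.prop}
Let $r>0$ and $0<m<\Mgs$. There is a constant $C$ such that
\[
H(f)\le C\big(E(f)+1\big)
\]
for all $f\in H^1$ with $\|f\|_{L^2}\le\Mgs$ and $\|f\|_{L^2(B_{3r})}\le m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{gap.lem},
\[
\theta:=\max\Big\{\frac m{\Mgs},\frac{\Mgs}{M_0}\Big\}^{4/N}<1 .
\]
Choose $\chi\in C_0^\infty(B_r)$ with $0\le\chi\le1$ such that $a=\int\chi^q$ and $b=\int\chi^2$
satisfy $a>\theta b$. This is possible because both integrals tend to $|B_r|$ as $\chi$ increases
to the indicator function of $B_r$. For $y\in\rn$ put $f_y(x)=\chi(x-y)f(x)$. We claim that
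\begin{equation}\label{piece}
P(f_y)\le\theta H(f_y)+\frac c{r^2}\|f_y\|_{L^2}^2 .
\end{equation}
If $|y|\le2r$, then $f_y$ is supported in $B_{3r}$, so $\|f_y\|_{L^2}\le m$, and the first
inequality in \eqref{GN} gives $P(f_y)\le\theta H(f_y)$. If $|y|>2r$, the second inequality in
\eqref{GN} gives $P(f_y)\le\theta\|\nabla f_y\|_{L^2}^2$. In this case $f_y$ vanishes on $B_r$,
so $\|\nabla f_y\|_{L^2}^2\le H(f_y)+cr^{-2}\|f_y\|_{L^2}^2$. This proves \eqref{piece}.

We now integrate in $y$. By Fubini's theorem,
\begin{gather*}
\int P(f_y)\,dy=aP(f),\qquad\int\|f_y\|_{L^2}^2\,dy=b\|f\|_{L^2}^2,\\
\int H(f_y)\,dy=bH(f)+\|\nabla\chi\|_{L^2}^2\|f\|_{L^2}^2,
\end{gather*}
where the cross term in $|\nabla f_y|^2$ drops out because $\int\chi\nabla\chi=0$. Since
$P(f)=H(f)-2E(f)$, inequality \eqref{piece} yields
\[
(a-\theta b)H(f)\le2aE(f)+\Big(\|\nabla\chi\|_{L^2}^2+\frac{cb}{r^2}\Big)\Mgs^2 .
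\]
As $a>\theta b$ and $E(f)\ge0$, this is the required bound.
\end{proof}

\subsection{Proof of the classification}

We need one more identity. Let $f\in H^1$, and let $\psi$ be real and locally Lipschitz, with
$f\nabla\psi\in L^2$. Expanding $|\nabla f+i\sigma f\nabla\psi|^2$ gives
\begin{equation}\label{phase}
E(e^{i\sigma\psi}f)=E(f)+\sigma\int\nabla\psi\cdot\im(\bar f\nabla f)\,dx
+\frac{\sigma^2}2\int|\nabla\psi|^2|f|^2\,dx,\qquad\sigma\in\R .
\end{equation}
If $\|f\|_{L^2}=\Mgs$, this polynomial in $\sigma$ is nonnegative by \eqref{posE}. The sign of its
discriminant is Banica's inequality \cite{banica}:
\begin{equation}\label{banica}
\Big(\int\nabla\psi\cdot\im(\bar f\nabla f)\,dx\Big)^2\le2E(f)\int|\nabla\psi|^2|f|^2\,dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
By Theorem~\ref{local.thm} and \eqref{posE}, $u(t)$ has mass $\Mgs$ and constant energy $E_0\ge0$.

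\medskip\noindent
\emph{Step 1: Concentration at the origin.}
Let $r>0$ and $0<m<\Mgs$. Since $H(u(t))\to+\infty$, Proposition~\ref{coercive.prop} forces
$\|u(t)\|_{L^2(B_{3r})}>m$ for all $t$ close to $T$. As $r$ and $m$ are arbitrary,
\begin{equation}\label{conc}
\lim_{t\uparrow T}\int_{|x|\ge\rho}|u(t,x)|^2\,dx=0\qquad\text{for every }\rho>0 .
\end{equation}

\medskip\noindent
\emph{Step 2: Finite variance.}
For $R>0$ let
\[
\psi_R(x)=\min\{|x|^2,R^2\},\qquad\Gamma_R(t)=\int\psi_R|u(t)|^2\,dx>0 .
\]
For every $\rho>0$ we have $\Gamma_R(t)\le\rho^2\Mgs^2+R^2\int_{|x|\ge\rho}|u(t)|^2\,dx$. Hence
$\Gamma_R(t)\to0$ as $t\uparrow T$, by \eqref{conc}. Multiplication by $\psi_R$ is bounded on $H^1$,
and $u$ is continuous in $H^1$ and $C^1$ in $H^{-1}$. So $\Gamma_R$ is $C^1$, and \eqref{nls} gives
\[
\Gamma_R'=2\re\langle\partial_tu,\psi_Ru\rangle_{H^{-1},H^1}
=2\int\nabla\psi_R\cdot\im(\bar u\nabla u)\,dx .
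\]
From \eqref{banica} and $|\nabla\psi_R|^2\le4\psi_R$ we get $|\Gamma_R'|\le2\sqrt{8E_0\Gamma_R}$.
Thus $\sqrt{\Gamma_R}$ is Lipschitz with constant $\sqrt{8E_0}$. It tends to $0$ at $T$, so it is
bounded by $\sqrt{8E_0}\,(T-t)$. Letting $R\to\infty$, we find by monotone convergence that
\begin{equation}\label{variance}
\|xu(t)\|_{L^2}^2\le8E_0(T-t)^2,\qquad0\le t<T,
\end{equation}
and that $t\mapsto\|xu(t)\|_{L^2}$ is Lipschitz. The map $t\mapsto xu(t)$ is bounded in $L^2$ and
continuous in $L^2_{\mathrm{loc}}$, hence weakly continuous in $L^2$. Its norm is continuous, so
$xu\in C([0,T),L^2)$.

\medskip\noindent
\emph{Step 3: The transformed solution has zero energy.}
Let $v$ be the solution given by Lemma~\ref{pc.lem}. Put $\tau=T-t$ and $\psi=|x|^2/(4\tau)$.
Using in turn \eqref{pcE}, \eqref{posE}, \eqref{phase} with $\sigma=\pm1$, and \eqref{variance},
we obtain
\[
0\le E(v(1/\tau))
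\le\tau^2\Big[E\big(e^{i\psi}u(t)\big)+E\big(e^{-i\psi}u(t)\big)\Big]
=2\tau^2E_0+\tfrac14\|xu(t)\|_{L^2}^2\le4E_0\tau^2 .
\]
By Theorem~\ref{local.thm}, $E(v(1/\tau))$ does not depend on $\tau$. Letting $\tau\downarrow0$
shows that it is zero.

\medskip\noindent
\emph{Step 4: Conclusion.}
The function $v(1/T)$ has mass $\Mgs$ and zero energy. By Proposition~\ref{charact.prop}, it equals
$e^{i\gamma}\lambda_0^{N/2}Q(\lambda_0\,\cdot)$ for some $Q\in\mathcal G$, $\lambda_0>0$ and
$\gamma\in\R$. Set $\gamma_0=\gamma-\lambda_0^2/T$. By \eqref{stat}, the standing wave
\[
(s,y)\mapsto e^{i\gamma_0}e^{i\lambda_0^2s}\lambda_0^{N/2}Q(\lambda_0y)
\]
is a solution of \eqref{nls}. It agrees with $v$ at $s=1/T$, hence for all $s\ge1/T$ by uniqueness.
Substituting it into \eqref{pc} gives exactly \eqref{S}, that is, $u=S_{Q,T,\lambda_0,\gamma_0}$ on
$[0,T)$.
\end{proof}

\end{document}
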